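\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\D}{\mathcal D}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{THREE PART SPLIT SYMPLECTIC SCHEMES WITHOUT NORM DRIFT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Splitting a Hamiltonian into three integrable parts can break its continuous symmetries, and the associated first integrals then drift. We show that a fixed symmetry transformation, applied after every time step $\tau$, suppresses this drift. For an analytic system with $d$ commuting quadratic integrals that generate a torus action, any scheme of order $p$ then conserves these integrals up to $O(\tau^{p+1})$, and the energy up to $O(\tau^p)$, for $\exp(c\tau^{-1/(d+1)})$ steps. The exponent $1/(d+1)$ is optimal for every scheme and every choice of the transformation. For the disordered discrete nonlinear Schr\"odinger equation the modification needs no additional flow, and the bounds are uniform in the lattice size, the disorder realization and the initial wave packet. In contrast, we prove that the unmodified schemes $ABC_2$, $ABC_4$ and $ABC_6$ can double the norm in a time polynomial in $1/\tau$.
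\end{abstract}

\section{INTRODUCTION}

Symplectic integrators (SIs) owe their success in long computations to the near conservation of energy. For analytic systems this lasts for exponentially many steps, as long as the numerical orbit stays in a bounded region \cite{BG,HLW}. Other first integrals are conserved by a splitting scheme if every part conserves them. If the parts break the corresponding symmetry, symplecticity alone gives no protection.

Gerlach, Eggl, Skokos, Bodyfelt and Papamikos \cite{source,Sk14} constructed high order SIs for Hamiltonians with three integrable parts and applied them to the disordered discrete nonlinear Schr\"odinger equation (DNLS). In their tests the sixth order scheme $ABC_6$ was the most efficient. The energy error stayed bounded, but the error of the second integral, the norm, grew for all the schemes tested. The large norm error of three part schemes was examined further in \cite{GMS}. It matters because these schemes are intended for the asymptotic study of wave packets.

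Later work has optimized the coefficients of three part schemes \cite{CE} and, for linear problems, has greatly lowered the cost of high accuracy \cite{MDK}. This reduces the error of each step without restoring the symmetry. Special compositions preserve a symmetry to a higher finite order, at the price of more flows \cite{MQZ}. Projection onto the correct norm generally destroys symplecticity \cite{HLW}. One can also look for a different splitting. For the DNLS one may solve the hopping part exactly \cite{GMS}, or divide a nearest neighbor chain into even and odd bonds \cite{DR}. Both choices conserve the norm exactly, but both rely on the special form of the coupling.

Here the splitting and its coefficients are left as they are, and each step is followed by a fixed element of the symmetry group. We call the result a \emph{twisted} scheme. Inserting symmetry transformations between steps was proposed by Tran, Su, Carney and Taylor \cite{Tran} to reduce the error of linear quantum simulations. The closest nonlinear result that we know is due to Burby, Hirvijoki and Leok \cite{BHL}, who showed that Hamiltonian maps near a non-resonant circle rotation have an adiabatic invariant to all orders. Long-lived charges are also known in driven quantum systems \cite{EHD}. Our contributions are an exponentially long, dimension-free bound for the energy and all the integrals together, a proof that its exponent cannot be improved, and a proof that the schemes of \cite{source} obey no such bound. The proof of the first result combines Lochak's method of periodic approximation \cite{Lo} with the interpolating vector fields of Gelfreich and Vieiro \cite{GV}.

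Section \ref{sec:SI} fixes the setting and proves an embedding lemma. Section \ref{sec:3} introduces the twisted schemes and proves the conservation theorem. A toy model (section \ref{sec:toy}) shows that the theorem is sharp, and section \ref{sec:DNLS} treats the DNLS. Section \ref{sec:end} concludes.

\section{SYMPLECTIC INTEGRATION OF HAMILTONIAN SYSTEMS WITH SYMMETRY}\label{sec:SI}

The phase space is a real Hilbert space of points $z=(q,p)$, of finite or infinite dimension, with $J(q,p)=(p,-q)$. We write $\phi_F^t$ for the flow of $\dot z=J\nabla F$.

Let $S_j(z)=\frac12\langle z,Q_jz\rangle$ for $j=1,\dots,d$, where $d\ge1$ and the $Q_j$ are bounded symmetric operators that commute with each other and with $J$. Suppose that each flow $\phi^t_{S_j}$ has period $2\pi$. Then
\[
R_\vartheta=\phi^1_{\vartheta\cdot S}=\exp\Big(\sum_j\vartheta_jJQ_j\Big)
\]
is an action of the $d$-torus by orthogonal symplectic maps. We consider Hamiltonians
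\[
H=H_A+H_B+H_C,\qquad H\circ R_\vartheta=H\quad\text{for all }\vartheta\in\mathbb R^d .
\]
The individual parts need not be invariant.

Let $\D$ be a bounded real set, invariant under all $R_\vartheta$, in which any two points are joined by a path of length at most $\ell$. Let $\D_r$ be its open $r$-neighborhood in the complexified space. We assume that the three parts are real at real points, and holomorphic and bounded by $M$ on $\D_\rho$.

A three part split scheme is a composition
\begin{equation}\label{eq:scheme}
\Phi_t=\phi_{H_{c_s}}^{a_st}\circ\dots\circ\phi_{H_{c_1}}^{a_1t},\qquad c_i\in\{A,B,C\},\quad a_i\in\mathbb R,
\end{equation}
in which the coefficients of each part sum to one. By the Baker--Campbell--Hausdorff (BCH) formula, any such composition is formally the time-one flow of a series of iterated Poisson brackets \cite{HLW}. The scheme has order $p$ if this series has the form
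\begin{equation}\label{eq:bch}
tH+t^{p+1}E+O(t^{p+2}).
\end{equation}
The basic example is
\[
ABC_2(t)=\phi_{H_A}^{t/2}\phi_{H_B}^{t/2}\phi_{H_C}^{t}\phi_{H_B}^{t/2}\phi_{H_A}^{t/2}.
\]
The schemes $ABC_4$ and $ABC_6$ of \cite{source} are palindromic products of stages $ABC_2(wt)$ with Yoshida's weights \cite{Yo}. For $ABC_4$ these are $(x,-2^{1/3}x,x)$ with $x=1/(2-2^{1/3})$. For $ABC_6$ they are $(w_3,w_2,w_1,w_0,w_1,w_2,w_3)$ with
\[
w_0=1.3151\ldots,\quad w_1=-1.1776\ldots,\quad w_2=0.2355\ldots,\quad w_3=0.7845\ldots
\]
In both cases $\sum w=1$ and $\sum w^3=0$, where the sums run over the stages.

We need the classical approximation of a near-identity map by a flow \cite{Ne,BG}, together with its dependence on the map. The proof uses the finite differences of \cite{GV}.

\begin{lemma}\label{lem}
Let $U_\mu(z)$ be holomorphic for $|\mu|<8$ and $z$ in a complex ball $B(y,r)$, with $U_0=\id$ and $\|U_\mu-\id\|\le\eta$. Let $\sum_{j\ge1}\mu^jX_j$ be the formal vector field whose time-one flow is $U_\mu$. Let $N\ge1$ satisfy $4N\eta<r$, and put $Y=\sum_{j\le N}X_j$. Then
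\[
\|Y\|\le\eta\ \text{ on }B(y,r/2),
\]
and the time-one flow of $Y$ takes $y$ to within $2^{-N}\eta$ of $U_1(y)$.

If $\tilde U_\mu$ satisfies the same assumptions and $\|U_\mu-\tilde U_\mu\|\le e$, then $\|Y-\tilde Y\|\le4e$ on $B(y,r/2)$.
\end{lemma}

\begin{proof}
Let $Tf=f\circ U_\mu$. Since $(T-1)^k=O(\mu^k)$, the field $X_j$ is the coefficient of $\mu^j$ in
\begin{equation}\label{eq:log}
\sum_{k=1}^j\frac{(-1)^{k-1}}k(T-1)^k\id .
\end{equation}
The first $N$ iterates of any $z\in B(y,r/2)$ stay in $B(y,r)$. For $k\le N$, the vector $((T-1)^k\id)(z)$ is a $(k-1)$-st difference of the increments $U_\mu^{i+1}(z)-U_\mu^i(z)$, so its norm is at most $2^{k-1}\eta$. Cauchy's estimate gives $\|X_j\|\le4^{-j}\eta$ for $j\le N$.

Hence $Y_\mu=\sum_{j\le N}\mu^jX_j$ has norm at most $\eta$ for $|\mu|\le2$. Its time-one flow at $y$ differs from $U_\mu(y)$ by a holomorphic function of $\mu$ that is bounded by $2\eta$ and is $O(\mu^{N+1})$. The Schwarz lemma at $\mu=1$ gives the bound $2^{-N}\eta$.

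The last claim is immediate if $e=0$ or $e\ge\eta$. Otherwise apply the same estimates to $\tilde U+\lambda(U-\tilde U)$ for $|\lambda|<\eta/e$. This family is within $2\eta$ of the identity. By \eqref{eq:log} its truncated field is holomorphic in $\lambda$, and it is bounded by $2\eta$. The Schwarz lemma at $\lambda=1$ gives $\|Y-\tilde Y\|\le4\eta\cdot e/\eta$.
\end{proof}

\section{TWISTED THREE PART SPLITTING SCHEMES}\label{sec:3}

\subsection{The construction}

Fix $\theta=2\pi\alpha$, where $\alpha\in\mathbb R^d$ is badly approximable:
\begin{equation}\label{eq:dioph}
\operatorname{dist}(k\cdot\alpha,\mathbb Z)\ge\gamma|k|^{-d}\qquad\text{for all }k\in\mathbb Z^d\setminus\{0\},
\end{equation}
with some $\gamma>0$. For $d=1$ one can take $\alpha=(\sqrt5-1)/2$. For any $d$ one can take $\alpha_j=2^{j/(d+1)}$. Indeed, for $b\in\mathbb Z$ nearest to $k\cdot\alpha$, the number $k\cdot\alpha-b$ is then a nonzero algebraic integer whose $d$ other conjugates are $O(|k|)$.

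The twisted scheme is
\begin{equation}\label{eq:twist}
z_{n+1}=R_\theta\,\Phi_\tau(z_n).
\end{equation}
It is explicit and symplectic. The approximation to the solution at time $n\tau$ is $u_n=R_{-n\theta}z_n$, which satisfies
\[
u_{n+1}=R_{-n\theta}\Phi_\tau R_{n\theta}(u_n).
\]
The exact flow commutes with the isometries $R_\vartheta$. Each of these steps therefore has order $p$, with the same bound on the local error as $\Phi_\tau$. Invariant quantities such as $H$ and $S_j$ can be read directly from $z_n$.

\begin{theorem}\label{thm:main}
Let $\Phi$ have order $p$ and let \eqref{eq:dioph} hold. There are $\tau_0,c,C>0$ with the following property. If $0<\tau\le\tau_0$, the points $z_0,\dots,z_n$ of \eqref{eq:twist} lie in $\D$, and
\[
n\le\exp\big(c\,\tau^{-1/(d+1)}\big),
\]
then
\[
|S_j(z_n)-S_j(z_0)|\le C\tau^{p+1}\quad(j=1,\dots,d),\qquad |H(z_n)-H(z_0)|\le C\tau^p .
\]
The constants depend only on the scheme and on $d$, $\gamma$, $\rho$, $M$, $\ell$, $\max_j\|Q_j\|$ and $\sup_\D\|z\|$.
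\end{theorem}

\subsection{Proof of the conservation theorem}

The map \eqref{eq:twist} is far from the identity, but some of its powers are close to it. Each such power has its own modified Hamiltonian, which is close to a linear combination of $H,S_1,\dots,S_d$. We shall find $d+1$ independent combinations. Throughout, $\delta=\tau^{1/(d+1)}$, $\tau$ is small, and $c,C$ denote changing constants of the kind allowed in the theorem.

\medskip\noindent\emph{Step 1: averaging the leading error.}
The function $E$ in \eqref{eq:bch} is bounded on $\D_{7\rho/8}$ by Cauchy's estimates. Write
\[
E(R_\vartheta z)=\sum_{k\in\mathbb Z^d}E_k(z)e^{ik\cdot\vartheta}.
\]
Since $\D$ is bounded, $R_\vartheta$ maps $\D_{3\rho/4}$ into $\D_{7\rho/8}$ whenever $|\operatorname{Im}\vartheta|\le c$. Thus $|E_k|\le Ce^{-c|k|}$ on $\D_{3\rho/4}$. By \eqref{eq:dioph}, the function
\[
F=\sum_{k\ne0}\frac{E_k}{e^{ik\cdot\theta}-1}
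\]
is holomorphic and bounded there. It is real at real points and satisfies $F\circ R_\theta-F=E-E_0$.

Put $\chi_t=\phi_F^{t^{p+1}}$ and $h_t=tH+t^{p+1}E_0$. The function $h_t$ is invariant under the torus. We have
\[
\chi_t^{-1}R_\theta\Phi_t\chi_t=R_\theta\hat\Phi_t,\qquad
\hat\Phi_t=\phi_{F\circ R_\theta}^{-t^{p+1}}\,\Phi_t\,\phi_F^{t^{p+1}},
\]
and the BCH series of $\hat\Phi_t$ is $h_t+O(t^{p+2})$. For complex $|t|\le c$, both $\hat\Phi_t$ and $\phi^1_{h_t}$ are holomorphic on $\D_{5\rho/8}$ and move points by at most $C|t|$. On $\D_{\rho/2}$ their derivatives therefore have norm at most $1+C|t|$, and the Schwarz lemma gives
\begin{equation}\label{eq:local}
\|\hat\Phi_t-\phi^1_{h_t}\|\le C|t|^{p+2}.
\end{equation}

The points $y_n=\chi_\tau^{-1}(z_n)$ satisfy
\begin{equation}\label{eq:y}
y_{n+1}=R_\theta\hat\Phi_\tau(y_n),\qquad\|y_n-z_n\|\le C\tau^{p+1}.
\end{equation}
They lie in the set $\D'$ of real points of $\D_{\rho/8}$. Any two points of $\D'$ are joined in $\D'$ by a path of length at most $\ell+\rho/4$.

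\medskip\noindent\emph{Step 2: one conserved quantity for each near-period.}
Fix a constant $L$. Suppose that the integer $m\ge1$ and the vector $a\in\mathbb Z^d$ satisfy
\begin{equation}\label{eq:near}
m\tau\le L\delta,\qquad|\sigma|\le L\delta,\qquad\text{where }\sigma=m\theta-2\pi a .
\end{equation}
We claim that $P=\sigma\cdot S+mh_\tau$ obeys
\begin{equation}\label{eq:P}
|P(y_n)-P(y_0)|\le C\delta\tau^{p+1}+Cne^{-c/\delta}.
\end{equation}

For $|\mu|<8$ define
\[
U_\mu=R_{\mu\sigma}R_{-m\theta}\big(R_\theta\hat\Phi_{\mu\tau}\big)^m,\qquad
\tilde U_\mu=R_{\mu\sigma}\big(\phi^1_{h_{\mu\tau}}\big)^m .
\]
Then $U_0=\tilde U_0=\id$ and $U_1=(R_\theta\hat\Phi_\tau)^m$. Apart from its last factor $R_{\mu\sigma}$, the map $U_\mu$ is the composition of the $m$ maps
\[
R_{-j\theta}\hat\Phi_{\mu\tau}R_{j\theta},\qquad j=0,\dots,m-1 .
\]
Each of them moves points by at most $C\tau$. By \eqref{eq:local} and the invariance of $h_t$, each is within $C\tau^{p+2}$ of $\phi^1_{h_{\mu\tau}}$. Since $(1+C\tau)^m\le2$, we obtain on $\D_{\rho/4}$
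\[
\|U_\mu-\id\|,\ \|\tilde U_\mu-\id\|\le\eta:=C\delta,\qquad
\|U_\mu-\tilde U_\mu\|\le Cm\tau^{p+2}\le C\delta\tau^{p+1}.
\]

Apply Lemma \ref{lem} on the balls $B(y,\rho/8)$, $y\in\D'$, with $N=\lfloor c/\delta\rfloor\ge p+1$. The map $U_\mu$ is a composition of Hamiltonian flows whose times are real multiples of $\mu$ or $\mu^{p+1}$. By the BCH formula, its truncated field is $J\nabla G$, where $G$ is a finite real combination of their Hamiltonians and of iterated Poisson brackets. In particular, $G$ is a single function on all of $\D'$.

The two flows in $\tilde U_\mu$ commute, so its formal Hamiltonian is $\mu\sigma\cdot S+mh_{\mu\tau}$. This is a polynomial in $\mu$ of degree at most $p+1\le N$. The truncated field of $\tilde U$ is therefore exactly $J\nabla P$.

The lemma, together with the conservation of $G$ by its own flow, now gives on $\D'$
\[
\|\nabla(G-P)\|\le C\delta\tau^{p+1},\qquad|G\circ U_1-G|\le2^{-N}\eta^2 .
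\]
Write $n=jm+i$ with $0\le i<m$. Sum the second inequality along $y_0,y_m,\dots,y_{jm}$, and integrate the first along a path of bounded length from $y_0$ to $y_{jm}$. This proves \eqref{eq:P} with $y_{jm}$ in place of $y_n$.

Finally, $P$ is invariant under $R_\theta\phi^1_{h_\tau}$ and $\|\nabla P\|\le C\delta$. By \eqref{eq:local}, the remaining $i$ steps change $P$ by at most $Cm\delta\tau^{p+2}\le C\delta\tau^{p+1}$. This proves \eqref{eq:P}.

\medskip\noindent\emph{Step 3: there are enough near-periods.}
Consider the lattice
\[
\Lambda=\{(m\tau,\,m\alpha-a):m\in\mathbb Z,\ a\in\mathbb Z^d\}\subset\mathbb R^{d+1}.
\]
It has covolume $\tau$. Its dual $\Lambda^*$ consists of the vectors $((b-k\cdot\alpha)/\tau,\,k)$ with $b\in\mathbb Z$ and $k\in\mathbb Z^d$. A nonzero dual vector with $k=0$ has length at least $1/\tau$. One with $k\ne0$ has length at least
\[
\max\big(|k|,\ \gamma|k|^{-d}/\tau\big)\ge\gamma^{1/(d+1)}/\delta .
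\]
Mahler's transference theorem \cite[Ch.~VIII]{Ca} states that the successive minima satisfy $\lambda_{d+1}(\Lambda)\lambda_1(\Lambda^*)\le(d+1)!$. Hence $\Lambda$ contains $d+1$ linearly independent vectors of length at most $C\delta$. None of them has $m=0$, since it would then have length at least one. After changes of sign we obtain pairs $(m_i,\sigma_i)$, $i=0,\dots,d$, that satisfy \eqref{eq:near} with $L=L(d,\gamma)$.

The matrix with rows $(m_i\tau,\sigma_i)$ has entries $O(\delta)$, and its determinant has modulus at least $\tau=\delta^{d+1}$. By Cramer's rule its inverse has norm at most $C/\delta$. This matrix takes the increment of the vector $(h_\tau/\tau,S_1,\dots,S_d)$ between $y_0$ and $y_n$ to the increments of the corresponding $d+1$ functions $P$. By \eqref{eq:P}, the increment of that vector is at most
\[
C\tau^{p+1}+Cn\delta^{-1}e^{-c/\delta}.
\]
For $n\le e^{c/(2\delta)}$ this is $O(\tau^{p+1})$. The theorem follows from \eqref{eq:y} and $h_\tau/\tau=H+\tau^pE_0$. \qed

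\subsection{A toy model}\label{sec:toy}

The following exactly solvable model shows that every scheme needs the twist, and that no choice of scheme or angle gives a better exponent.

On $\mathbb R^{2d+2}$ introduce action-angle variables by
\[
p_j+iq_j=\sqrt{2I_j}\,e^{i\varphi_j},\qquad j=0,\dots,d .
\]
Let $S_j=I_j$ for $j\ge1$, and let $\D=\{1\le I_j\le3\text{ for all }j\}$. Fix $\rho$ so small that the functions $e^{\pm i\varphi_j}$ are holomorphic and bounded by $2$ on $\D_\rho$. For $\nu\in\mathbb Z^{d+1}$ and $\omega\in\mathbb R^3$ with $|\omega|\le1+2\pi$, set
\begin{equation}\label{eq:toy}
\begin{gathered}
H_A=\omega_AI_0+V,\qquad H_B=\omega_BI_0,\qquad H_C=\omega_CI_0-V,\\
V=2^{-|\nu|_1}\cos(\nu\cdot\varphi).
\end{gathered}
\end{equation}
All these systems satisfy the assumptions of section \ref{sec:SI} with the same constants.

\begin{theorem}\label{thm:sharp}
For every scheme \eqref{eq:scheme} there are $r$ and $C$ such that the following holds for all small $\tau$.

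(a) For $\theta=0$, some system \eqref{eq:toy} has a numerical orbit in $\D$ along which $S_1$ changes by at least $1/2$ within $C\tau^{-r-1}$ steps.

(b) For every $\theta\in\mathbb R^d$, which may depend on $\tau$, some system \eqref{eq:toy} has an orbit of \eqref{eq:twist} in $\D$ along which some $S_j$ changes by at least $\frac14\tau^{1/(d+1)}$ within $\exp(C\tau^{-1/(d+1)})$ steps.
\end{theorem}

\begin{proof}
Associate with the scheme the polygonal path $x=(x_A,x_B,x_C)$ from $0$ to $(1,1,1)$ whose successive sides are $a_ie_{c_i}$. Define the integral along this path
\[
\mathcal E(\xi)=\int e^{i\xi\cdot x}\,(dx_A-dx_C),\qquad\xi\in\mathbb R^3 .
\]
Put $\Theta=\nu\cdot\varphi$, $\nu=(\nu_0,\nu')$ and $\xi=\nu_0\tau\omega$. Integrating the three flows shows that one step of \eqref{eq:twist} is
\begin{equation}\label{eq:toymap}
\begin{aligned}
I&\mapsto I+\tau2^{-|\nu|_1}\operatorname{Im}\big(e^{i\Theta}\mathcal E(\xi)\big)\,\nu,\\
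\Theta&\mapsto\Theta+\xi_A+\xi_B+\xi_C+\nu'\cdot\theta .
\end{aligned}
\end{equation}
Suppose that the increment of $\Theta$ lies in $2\pi\mathbb Z$. For a suitable initial phase, $I$ then increases by the same vector $\tau2^{-|\nu|_1}|\mathcal E(\xi)|\,\nu$ at every step.

We next bound $\mathcal E$ from below. On the plane $\xi_A+\xi_B+\xi_C=0$, it is the Fourier transform of the image of $dx_A-dx_C$ in $\mathbb R^3/\mathbb R(1,1,1)$. The images of $dx_A$ and $dx_C$ each have total mass one and no atoms. They are carried by finitely many segments in two different directions, so they cannot cancel. Thus $\mathcal E$ does not vanish identically on the plane.

Since $\mathcal E(0)=0$, there are a unit vector $\xi^0$ in the plane and an integer $r\ge1$ with $\partial_t^r\mathcal E(t\xi^0)|_{t=0}\ne0$. An $r$-th difference with step $w/r$ equals $(w/r)^r$ times an average of the $r$-th derivative. By continuity of that derivative,
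\begin{equation}\label{eq:lower}
\max_{0\le t\le w}|\mathcal E(t\xi^0+be_B)|\ge cw^r\qquad\text{for all small }w>0\text{ and }|b| .
\end{equation}

For (a), take $\nu=(1,1,0,\dots,0)$, $b=0$ and $w=\tau$, and let $\xi$ attain the maximum in \eqref{eq:lower}. Then $|\omega|\le1$, and $\Theta$ is unchanged by a step. The actions $I_0$ and $I_1$ increase by a constant amount between $c\tau^{r+1}$ and $C\tau$ per step. Starting from $I=(2,\dots,2)$ gives the claim.

For (b), let $k=\lceil1/\delta\rceil$ with $\delta=\tau^{1/(d+1)}$. By the pigeonhole principle there are $\nu'\in\mathbb Z^d$ and $b\in\mathbb R$ with
\[
0<|\nu'|_\infty\le k,\qquad|b|\le2\pi k^{-d},\qquad b+\nu'\cdot\theta\in2\pi\mathbb Z .
\]
Take $\nu=(k,\nu')$ and $w=k\tau$, and let $\xi=t\xi^0+be_B$ attain the maximum in \eqref{eq:lower}. Then $\omega=\xi/(k\tau)$ satisfies $|\omega|\le1+2\pi$, and $\Theta$ is unchanged modulo $2\pi$. Each step adds $\lambda\nu$ to $I$, where
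\[
\lambda\ge c\tau2^{-(d+1)k}(k\tau)^r\ge e^{-C/\delta},\qquad\lambda k\le C\tau k2^{-k}\le\tfrac12 .
\]
Start from $I=(2,\dots,2)$ and choose $n$ with $1/2\le n\lambda k\le1$. The orbit is still in $\D$, and $n\le e^{C/\delta}$. Some $S_j$ has changed by at least $1/(2k)\ge\delta/4$.
\end{proof}

\subsection{The disordered discrete nonlinear Schr\"odinger equation}\label{sec:DNLS}

Let $q,p\in\ell^2$ be indexed by a finite or countable set of sites. Let $|\epsilon_l|\le W/2$ and $\beta\ge0$, and let $K$ be any bounded real symmetric hopping operator. The splitting of \cite{source} is
\[
H_A=\sum_l\Big[\frac{\epsilon_l}2(q_l^2+p_l^2)+\frac\beta8(q_l^2+p_l^2)^2\Big],
\]
\[
H_B=\tfrac12\langle p,Kp\rangle,\qquad H_C=\tfrac12\langle q,Kq\rangle .
\]
The chain studied there has $(Kq)_l=-q_{l-1}-q_{l+1}$. The norm $S=\frac12\sum_l(q_l^2+p_l^2)$ is conserved by $H_A$ and by $H$, but not by $H_B$ or $H_C$.

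The flow $\phi^t_{H_A}$ rotates the pair $(q_l,p_l)$ through the angle
\[
t\big(\epsilon_l+\beta(q_l^2+p_l^2)/2\big),
\]
and $R_\theta$ rotates every pair through $\theta$. Twisting an $ABC_p$ scheme therefore consists of \emph{adding the constant $\theta=\pi(\sqrt5-1)$ to the rotation angles in the last $A$ flow of each step}. The schemes $ABC_4$ and $ABC_6$ keep their 13 and 29 flows. The norm distribution and its second moment are invariant under $R_\vartheta$, so they need no correction on output.

\begin{theorem}\label{thm:dnls}
For a twisted scheme of order $p$ there are $\tau_0,c,C>0$, depending only on the scheme and on $W$, $\beta$ and $\|K\|$, with the following property. If $0<\tau\le\tau_0$ and $S(z_0)\le1$, then
\[
|S(z_n)-S(z_0)|\le C\tau^{p+1},\qquad|H(z_n)-H(z_0)|\le C\tau^p\qquad\text{for all }n\le e^{c/\sqrt\tau}.
\]
If $\beta=0$, the bound for the norm holds for all $n$.
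\end{theorem}

\begin{proof}
Take $d=1$, $\rho=1$ and $\D=\{S\le2\}$. Since $\|\cdot\|_{\ell^4}\le\|\cdot\|_{\ell^2}$, the three parts are bounded on $\D_\rho$ independently of the lattice. If $z_0,\dots,z_n\in\D$ and $n\le e^{c/\sqrt\tau}$, Theorem \ref{thm:main} gives $S(z_n)\le1+C\tau^{p+1}$. One further step changes $S$ by at most $C\tau$, so $z_{n+1}\in\D$. The first claim follows by induction.

For $\beta=0$, the maps $\Psi=R_\theta\Phi_\tau$ and $U=R_\theta\phi_H^\tau$ are linear and symplectic, with
\[
\|\Psi-U\|\le C\tau^{p+1},\qquad\|U-e^{\theta J}\|\le C\tau .
\]
Let $f$ equal $\pm i$ on fixed disjoint discs around $e^{\pm i\theta}$. Since $U$ commutes with $J$, the holomorphic functional calculus gives $f(U)=J$. The real operator $\hat J=f(\Psi)$ commutes with $\Psi$, and $\|\hat J-J\|\le C\tau^{p+1}$ by the resolvent identity. Thus $\Psi$ exactly conserves
\[
\tfrac12\langle Jz,\hat Jz\rangle=\big(1+O(\tau^{p+1})\big)S(z).\qedhere
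\]
\end{proof}

For the untwisted schemes the corresponding statement is false.

\begin{theorem}\label{thm:unstable}
Consider the nearest neighbor chain on $\mathbb Z$, with the $\epsilon_l$ independent and uniform on $[-W/2,W/2]$, where $W>0$, and with any $\beta\ge0$. Let $r=3$ for $\Phi=ABC_2$, and $r=9$ for $\Phi=ABC_4$ or $ABC_6$. There are $\tau_0,c>0$ such that, almost surely,
\[
\sup_{S(z)=1}S(\Phi_\tau^nz)\ge\exp(cn\tau^r)\qquad\text{for all }0<\tau\le\tau_0\text{ and all }n .
\]
\end{theorem}

\begin{proof}
We first find an unstable plane wave for the linear chain with a constant on-site energy $\epsilon$. Fix $0<\kappa<\min(2,W/2)$ and consider a wave on which $K$ acts as $\kappa$. Put
\[
s=\tau\kappa,\qquad\tau\epsilon=-s+\zeta,\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad\Gamma=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
The three middle flows of $ABC_2$ multiply the two amplitudes of the wave by the matrix
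\[
(1-s^2/2)+(s-s^3/8)J-(s^3/8)\Gamma .
\]
Since $J\Gamma=-\Gamma J$, the whole stage is $e^{\zeta J/2}T(s)e^{\zeta J/2}$, where
\[
T(s)=e^{-sJ}\big[(1-s^2/2)+(s-s^3/8)J\big]-\frac{s^3}8\Gamma .
\]
This matrix has determinant one. Its traceless part is
\[
Z=\Big(\frac{s^3}{24}+O(s^5)\Big)J-\frac{s^3}8\Gamma,
\]
and $Z^2$ is the scalar $\lambda^2=s^6/72+O(s^8)$. Hence
\begin{equation}\label{eq:logT}
\log T(s)=\frac{\operatorname{arsinh}\lambda}\lambda Z
=\Big(\frac{s^3}{24}+O(s^5)\Big)J+\Big(-\frac{s^3}8+\frac{s^9}{3456}+O(s^{11})\Big)\Gamma .
\end{equation}

A stage of weight $w$ is obtained by replacing $(s,\zeta)$ with $(ws,w\zeta)$. A full step is thus a palindromic product of exponentials of combinations of $J$ and $\Gamma$. Its BCH series contains only brackets of odd length, and these lie in the span of $J$ and $\Gamma$. We may therefore write its logarithm as $aJ+b\Gamma$.

For $ABC_2$ and $|\zeta|\le s^3$, equation \eqref{eq:logT} gives
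\[
a=\zeta+s^3/24+O(s^5),\qquad b=-s^3/8+O(s^9).
\]
For $ABC_4$ and $ABC_6$, take $|\zeta|\le s^4$. Every exponent is then a constant multiple of $s^3(J/24-\Gamma/8)$, up to $O(s^4)$. The brackets of length at least three are therefore $O(s^{10})$. Using $\sum w=1$ and $\sum w^3=0$, we find
\[
a=\zeta+O(s^5),\qquad b=\frac{s^9}{3456}\sum w^9+O(s^{10}).
\]
For $ABC_4$ we have $\sum w^9=-6x^9\ne0$. For $ABC_6$ we have $\sum w^9>1.31^9-2\cdot1.18^9>0$.

In each case the intermediate value theorem provides an admissible $\zeta$ with $a=0$. The step matrix is then $e^{b\Gamma}$ with $|b|\ge c\tau^r$. The corresponding on-site energy $\epsilon=-\kappa+O(\tau^2)$ lies in $(-W/2,W/2)$. Choose $v\in\mathbb R^2$ with $|v|^2=2$ and $e^{b\Gamma}v=e^{|b|}v$.

We now return to the disordered nonlinear chain. Almost surely, for every $\epsilon\in(-W/2,W/2)$ and every $L$, there are $L$ consecutive sites on which $|\epsilon_l-\epsilon|\le1/L$. This follows from independence for rational $\epsilon$, and then for all $\epsilon$ by density. Let $f_L$ be the unit vector supported on these sites and proportional there to $\cos(kl)$, where $-2\cos k=\kappa$. As $L\to\infty$,
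\[
\|(K-\kappa)f_L\|_{\ell^2}\to0,\qquad\|f_L\|_{\ell^\infty}\to0 .
\]
For any fixed $u\in\mathbb R^2$, each of the three flows therefore acts on $(u_1f_L,u_2f_L)$ as its $2\times2$ plane wave matrix acts on $u$, up to an error that tends to zero in $\ell^2$. The flows are Lipschitz on bounded sets, so the same holds for any fixed composition of them. The points $z_L=(v_1f_L,v_2f_L)$ thus satisfy $S(z_L)=1$ and $S(\Phi^n_\tau z_L)\to e^{2n|b|}$.
\end{proof}

Theorem \ref{thm:unstable} is a worst case statement. It excludes an exponentially long uniform bound for the untwisted schemes, but it does not predict the drift of the particular wave packet computed in \cite{source}. Theorem \ref{thm:dnls} covers every wave packet with $S\le1$, including that one.

\section{CONCLUSIONS}\label{sec:end}

A three part split scheme that breaks a torus symmetry can be repaired without changing its coefficients, its order or its symplectic character. One badly approximable rotation per step keeps the energy and the $d$ associated integrals nearly constant for $\exp(c\tau^{-1/(d+1)})$ steps. Among analytic systems, no other scheme or fixed rotation achieves a larger exponent. The proof of Theorem \ref{thm:main} does not use the number of parts, so it applies to any splitting into finitely many analytic Hamiltonians.

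For the DNLS, with arbitrary bounded hopping, the repair amounts to adding one constant to a rotation angle. Without it, the schemes $ABC_2$, $ABC_4$ and $ABC_6$ can double the norm in polynomially many steps. With it, the norm error remains $O(\tau^{p+1})$ for $e^{c/\sqrt\tau}$ steps, and for all time in the linear case. These results are asymptotic in $\tau$. We have not optimized the constants or carried out numerical tests, so the size of the gain at practical step sizes remains to be measured.

\end{document}
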